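\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\od}[1]{\overline{#1}}
\newcommand{\bb}[1]{\mathbf{#1}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Calabi-Yau threefolds from Atkin-Lehner signs]{Calabi-Yau realizations of
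the newforms of weight $4$ determined by their Atkin-Lehner signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and van Straten asked which rational newforms of weight $4$ occur in the
cohomology of Calabi-Yau threefolds. We construct such a threefold for every
quadratic twist of every newform of squarefree level that is determined by its
Atkin-Lehner signs. This realizes $126$ twist classes of newforms, $64$ of them
on rigid threefolds. We also remove the hypothesis from Logan's conditional
realization of a form of level $390$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Given a rational newform of weight $2$, the Eichler-Shimura construction
produces an elliptic curve with the same $L$-function. In weight $3$ the role of
the elliptic curve is played by a singular K3 surface, and Elkies and Sch\"utt
\cite{elkies-schutt} found one for every known rational newform. In weight $4$
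the candidates are Calabi-Yau threefolds, preferably rigid ones. A rigid
Calabi-Yau threefold over $\Q$ always gives rise to a rational newform
\cite{gouvea-yui}, and Mazur and van Straten asked which newforms are obtained.

\begin{defn}\label{def-cy}
A {\em Calabi-Yau threefold over $\Q$} is a projective threefold $X/\Q$ with
isolated Gorenstein singularities such that $X_\C$ has a small resolution
$\hat X$ with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. It is
{\em rigid} if $h^{2,1}(\hat X)=0$. We write $H^3(X)$ for the Galois
representation $IH^3(X_{\bar\Q},\Q_\ell)$, whose underlying space is
$H^3(\hat X,\Q_\ell)$. We say that $X$ {\em realizes} a newform $f$ if for all
$\ell$ the representation attached to $f$ is a constituent of $H^3(X)$. When $X$
is rigid the two representations are then isomorphic.
\end{defn}

As in \cite{meyer} and \cite{logan}, the small resolution is not required to be
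projective.

Most known realizations were found by writing down a threefold and counting its
points. Many are collected in Meyer's thesis \cite{meyer}, and the survey
\cite{hks} puts the total in 2006, rigid or not, at about $80$ newforms up to
twist. Among the rigid examples are those of Sch\"utt \cite{schutt-new},
\cite{schutt-11} for levels $10$, $17$, $21$, $22$, $55$, $73$. Logan
\cite[Theorem 1.6]{logan} added the forms $13/1$ and $78/4$ of Meyer's tables. He
also obtained $390/5$, on the assumption that a certain table of cubic fields is
complete. Burek \cite{burek} then added two forms of level $96$. A construction
that begins with the newform was given by Cynk and Sch\"utt \cite{cynk-schutt},
but it requires complex multiplication.

Here we give such a construction for a class of forms without complex
multiplication. The simplest reason for a newform to be rational is that its
Atkin-Lehner signs leave no room for a conjugate (compare \cite{roberts}).

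\begin{defn}
A newform $f\in S_4(\Gamma_0(N))$ of squarefree level is {\em isolated} if there
is a divisor $D$ of $N$, with an even number of prime factors, such that $f$
spans a simultaneous eigenspace of the Atkin-Lehner involutions on the $D$-new
subspace of $S_4(\Gamma_0(N))$.
\end{defn}

If $N$ is prime or has an even number of prime factors, this just means that no
other newform of level $N$ has the same signs as $f$. Our results are as follows.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Every quadratic twist of an isolated newform is realized by a Calabi-Yau
threefold over $\Q$. This applies to the $126$ newforms of Tables \ref{tab1} and
\ref{tab2}, no two of which are twists of each other.
\item For $64$ of these newforms, and for all of their quadratic twists, the
threefold can be taken to be rigid. Their levels are
\begin{gather*}
5,6,7,10,13,17,19,21,22,23,33,34,35,38,39,46,51,55,62,70,74,78,86,\\
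110,114,130,174,182,186,222,230,246,330,390,462,510,546,570,690,714.
\end{gather*}
\item The rigid threefold of \cite[Proposition 7.3]{logan} realizes the form
$390/5$, with no hypothesis on cubic fields.
\end{enumerate}
\end{thm}

Comparison with \cite[Appendix C]{meyer} shows that (1) covers all rational
newforms of squarefree level less than $26$. We do not settle the question of
Mazur and van Straten: there are only finitely many isolated forms, and two of
the three rational newforms of level $26$ are not among them.

Our threefolds are fibred by K3 surfaces of Picard number $19$ over Atkin-Lehner
quotients of Shimura curves. Such surfaces were used by Elkies \cite{elkies} to
compute with Shimura curves, and Calabi-Yau threefolds fibred over modular curves
appear in \cite{livne-yui}, \cite{pr} and \cite{dhnt}. The closest work is the
last of these, by Doran, Harder, Novoseltsev and Thompson. They study fibrations
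with transcendental lattice $U\oplus\langle 2N\rangle$ and constant Picard group,
and show that a Calabi-Yau total space must be rigid for $N=13,17,19,23$, among
other values. At these four levels our fibrations are of their kind. At other
levels we let the monodromy act on the Picard group, in a way that allows any
choice of Atkin-Lehner signs.

Since we have no equations for the threefolds, we cannot resolve their
singularities explicitly. Instead we show that a Gorenstein terminal threefold
has a small resolution as soon as its stringy $E$-function is a polynomial. Parts
(1) and (2) involve no point counting. Part (3) is independent of them and relies
on the point counts of \cite{logan}.

\section{Shimura curves}\label{sec:curves}
In this section we fix notation and state the construction in the form in which
we will prove it. Let $N=DM>1$ be squarefree, where $D$ has an even number of
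prime factors. Let $B$ be the quaternion algebra of discriminant $D$, let $\O$ be
an Eichler order of level $M$, and let $G=B^\times/\Q^\times$. Let
$K^*\subset G(\A_f)$ be the normalizer of $\hat\O$, and put
$\Gamma^*=G(\Q)^+\cap K^*$.

For $p\mid N$ define a character of $K^*$ by
$\psi_p(k)=(-1)^{v_p(\nrd k)}$, and for $m\mid N$ let
$\chi_m=\prod_{p\mid m}\psi_p$. An element $\gamma\in\Gamma^*$ has {\em type}
$d\mid N$ if $\nrd\gamma\in d\,\Q^{\times2}$. Then $\chi_m(\gamma)=-1$ exactly
when $\gcd(m,d)$ has an odd number of prime factors. Elements of order $3,4,6$
have type $1,2,3$ respectively, and parabolic elements have type $1$.

Fix $\chi=\chi_m$ and a subgroup $K\subseteq K^*$ containing
$\bigcap_p\ker\psi_p$. Let $\Gamma=\Gamma^*\cap K$ and let $C/\Q$ be the complete
Shimura curve of level $K$, which is geometrically connected. We write
$S_4(\Gamma,\chi)$ for the cusp forms of weight $4$ on $\Gamma$ with character
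$\chi$. The Jacquet-Langlands correspondence identifies the spaces
$S_4(\Gamma^*,\chi_m)$ with the Atkin-Lehner eigenspaces in the $D$-new part of
$S_4(\Gamma_0(N))$. A newform of level $N$ belongs to $\chi_m$ if and only if
\begin{equation}\label{signs}
a_p=\begin{cases}p&\text{for }p\mid D,\ p\nmid m\text{ and for }p\mid M,\ p\mid m,\\
-p&\text{for the other }p\mid N.\end{cases}
\end{equation}

\begin{defn}
An elliptic point of $C$ whose stabilizer $\langle\gamma\rangle$ has order $e$ is
of {\em kind} $(e,\pm)$ if $\chi(\gamma)=\pm1$. If $e=2$, we call the point, and
also $\gamma$, {\em odd} when the order $\Q(\gamma)\cap\O$ has odd discriminant.
\end{defn}

Choose a coordinate $z$ on the upper half plane at such a point, with
$\gamma z=\zeta z$ and $\zeta=\exp(2\pi i/e)$. Every form in $S_4(\Gamma,\chi)$
vanishes there to order at least $\mu$, the least nonnegative integer with
$\zeta^{\mu+2}=\chi(\gamma)$. Put $c=(2e-2-\mu)/e$, and put $c=1$ at a cusp:
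$$\begin{array}{c|ccccccc}
\text{kind}&(2,+)&(2,-)&(3,+)&(4,+)&(4,-)&(6,+)&(6,-)\\\hline
\mu&0&1&1&2&0&4&1\\
c&1&1/2&1&1&3/2&1&3/2
\end{array}$$
Then $S_4(\Gamma,\chi)$ is the space of sections of a line bundle on $C$ of degree
\begin{equation}\label{degree}
4g(C)-4+\textstyle\sum c.
\end{equation}
If $C$ has genus $0$, the space is therefore one-dimensional exactly when
$\sum c=4$. In that case its generator vanishes to order exactly $\mu$ at the
elliptic points, simply at the cusps, and nowhere else.

Put $r_2=1$, put $r_p=3$ for $p\equiv7\bmod8$, and put $r_p=2$ for the other
primes.

\begin{thm}\label{construct}
Suppose that $C$ has genus $0$, that $S_4(\Gamma,\chi)$ is spanned by a single
form $F$ corresponding to a newform $f$, and that $\sum_{p\mid N}r_p\le8$. Then
every quadratic twist of $f$ is realized by a Calabi-Yau threefold over $\Q$. This
threefold is rigid if
\begin{enumerate}
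\item[(a)] for every $p\mid N$, the character $\chi\psi_p$ is trivial on $\Gamma$
or defines a double cover of $C$ of genus $0$, and
\item[(b)] $C$ has no odd point of kind $(2,+)$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sec:lattices}--\ref{sec:modularity}, throughout
which the hypotheses of the first sentence are in force.

\section{The lattices}\label{sec:lattices}
We now make $\Gamma$ act on the K3 lattice $\Lambda$. A {\em root} is a vector of
norm $-2$, and $L(n)$ denotes the lattice $L$ with its form multiplied by $n$.

\begin{defn}
Let $T$ consist of the $x\in B$ with $\trd x=0$ and $\trd(x\O)\subseteq\Z$, with
the form $(x,y)=N\trd(xy)$. It has signature $(2,1)$, and conjugation gives an
isomorphism $\Ad:G\to SO(T_\Q)$.
\end{defn}

\begin{lemma}\label{T}
For every $p$ we have $T_p=\Z_p\theta\oplus P_p$, where $P_p$ is an even
unimodular plane, $(1+\theta)/2\in\O_p$, and $\theta^2\in\Z_p^\times$. If
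$p\nmid N$ then $P_p\subset\O_p$. If $p\mid N$ then $pP_p\subset\O_p$ and
$\Ad(k)\theta\equiv\psi_p(k)\theta\bmod 2pT_p$ for all $k\in K^*$. In particular
$T^\vee/T$ is cyclic of order $2N$, and for $p\mid N$ the group $K^*$ acts on its
$p$-part through $\psi_p$.
\end{lemma}

\begin{proof}
If $p\nmid N$, take $\theta=\operatorname{diag}(1,-1)$ and let $P_p$ consist of
the off-diagonal matrices. If $p\mid N$, write $\O_p=R\oplus R\pi$. Here
$R=\Z_p[\lambda]$ is an unramified quadratic algebra with $\trd\lambda=1$, and
$\pi^2=p$ and $\pi r=\bar r\pi$ for $r\in R$. The dual of $\O_p$ is
$R\oplus R\pi^{-1}$. We take $\theta=2\lambda-1$ and $P_p=R\pi^{-1}$, on which the
norm is $2(N/p)r\bar r$.

The normalizer of $\O_p$ is generated by $\pi$, which negates $\theta$, and by
$\O_p^\times$. Since $\O_p/\pi$ is commutative, conjugation by a unit changes
$\lambda$ by an element of $\pi\O_p$ of trace $0$, that is, by an element of
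$pT_p$.
\end{proof}

We want $\Gamma$ to act on $T$ by $\chi\Ad$. The resulting characters
$\chi\psi_p$ on the discriminant group must be matched on the orthogonal
complement.

\begin{lemma}\label{J}
For every odd $p\mid N$ there is a positive definite integral lattice $J_p$ of
determinant $p$ and rank at most $r_p$, with no vector of norm $1$, such that the
$p$-parts of the discriminant forms of $J_p(-2)$ and $T$ are opposite.
\end{lemma}

\begin{proof}
There are two classes of nondegenerate forms on $\Z/p$. If $\langle p\rangle$
gives the right one, we take $J_p=\langle p\rangle$. It remains to produce the
other class.

If $p\equiv7\bmod8$, take the orthogonal complement of a vector of norm $p$ in
$\Z^4$. This changes the sign of the form, and $-1$ is a nonresidue. Otherwise
there is a prime $l$ with $(l/p)=-1$ such that $-p$ is a square mod $l$: for
$p\equiv3,5\bmod8$ take $l=2$, and for $p\equiv1\bmod8$ take any prime nonresidue
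$l\equiv3\bmod4$. There is then a binary lattice of determinant $p$ representing
$l$, and over $\Z_p$ it is $\langle l\rangle\oplus\langle p/l\rangle$. Vectors of
norm $1$ split off and may be discarded.
\end{proof}

If $N$ is even, put $J_2=\langle2\rangle$ and let $\beta$ generate $J_2(-2)$. The
lattice $J=\bigoplus_{p\mid N}J_p(-2)$ has rank $n\le8$ and contains no roots.

\begin{prop}\label{lambda}
There is a primitive $2$-elementary sublattice $\Lambda_0\subset\Lambda$ in which
$T$ and $J$ are each other's orthogonal complements, such that
$$\rho(k)=\chi(k)\Ad(k)\text{ on }T,\qquad \chi\psi_p(k)\text{ on }J_p(-2),
\qquad 1\text{ on }\Lambda_0^\perp$$
defines an action of $K$ on $\hat\Lambda=\Lambda\otimes\hat\Z$, and hence of
$\Gamma$ on $\Lambda$.
\end{prop}

\begin{proof}
Enlarge $T\oplus J$ by gluing the $p$-parts of the discriminant groups for odd
$p\mid N$. If $N$ is even, also adjoin $(\theta+\beta)/2$ at $2$. In that case
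$(\theta,\theta)=4u$ with $u$ odd, and $(\theta+\beta)/2,\beta$ have Gram matrix
$2\left(\begin{smallmatrix}(u-1)/2&-1\\-1&-2\end{smallmatrix}\right)$. So the
result is an even lattice $\Lambda_0$, unimodular at odd primes, with
\begin{equation}\label{at2}
\Lambda_0\otimes\Z_2=P_2\oplus I,
\end{equation}
where $I$ is a unimodular lattice of rank $n+1$ scaled by $2$. Both $T$ and $J$ are
primitive in $\Lambda_0$.

By Lemma \ref{T}, the map $\rho(k)$ preserves the glue. Modulo $2\Lambda_0$ it acts
by a sign on each of our generators of $I$, so it is trivial on
$\Lambda_0^\vee/\Lambda_0=\frac12I/I$. The rank and the length of $\Lambda_0$ add
up to $2n+4\le20$, so $\Lambda_0$ embeds primitively in $\Lambda$
\cite[Corollary 1.12.3]{nikulin}. The action extends by the identity on the
complement.
\end{proof}

Let $\gamma\in\Gamma$ be an elliptic element of type $d$ and let $\xi$ generate
$T\cap\Q(\gamma)$, so that $\rho(\gamma)\xi=\chi(\gamma)\xi$. On
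$\Lambda\cap(\Q\xi\oplus T^\perp_\Q)$ the eigenvalues of $\rho(\gamma)$ are
$\pm1$. Let $L_\gamma$ be the $(-1)$-eigenlattice; it is negative definite.

\begin{lemma}\label{eigen}\leavevmode
\begin{enumerate}
\item If $\chi(\gamma)=1$, then $L_\gamma$ contains no roots. If moreover $\gamma$
has order $2$ and is not odd, then all inner products on the $(-1)$-eigenlattice
$\Lambda^-$ of $\rho(\gamma)$ in $\Lambda$ are even.
\item If $\chi(\gamma)=-1$, then the root system of $L_\gamma$ is a sum of copies
of $A_1$, and no root of $L_\gamma$ is orthogonal to $\xi$. If moreover $\gamma$
has order $2$ or $6$, the roots span $L_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $L_\gamma\subseteq J$, which proves the first claim. Suppose that $\gamma$
has order $2$ and that two vectors of $\Lambda^-$ have odd product. They span a
unimodular plane over $\Z_2$. By \eqref{at2}, every vector of
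$\Lambda_0\otimes\Z_2$ orthogonal to this plane lies in $2P_2\oplus I$. In
particular $\xi=a\theta+2y$, with $y\in P_2$ and $a$ a unit, and so $\xi^2$ is a
$2$-adic unit.

If $N$ is odd, then $y\in\O_2$. If $N$ is even, then $d$ is odd because $\gamma$ is
a multiple of $\xi$. Hence $\rho(\gamma)$ fixes $\beta$ and
$(\xi+a\beta)/2=a(\theta+\beta)/2+y$, which gives $y\in2P_2\subset\O_2$. In both
cases $(a+\xi)/2$ lies in $\O_2$ and has unit discriminant, so $\gamma$ is odd.

(2) Now $L_\gamma$ is the saturation of $\Z\xi\oplus\bigoplus_{p\nmid d}J_p(-2)$.
A root orthogonal to $\xi$ would lie in $J$, so there is none. If $\gamma$ has
order $6$ we replace it by $\gamma^3$, which does not change $L_\gamma$.

We claim that all inner products on $L_\gamma$ are even. If
$\beta\notin L_\gamma$, the direct sum is already saturated at $2$ and this is
clear. Otherwise $N$ is even, $d$ is odd and $\gamma$ has order $2$. Then
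$(\xi,\xi)=2N\xi^2$ is an even integer of even $2$-adic valuation, so it is
divisible by $4$. The only generator that saturation can add at $2$ is
$(\xi+\beta)/2$, and its products with $\xi$ and $\beta$ are even.

Thus $L_\gamma=L'(-2)$ with $L'$ integral. The roots are the vectors of norm $1$
in $L'$, and they are pairwise orthogonal up to sign. If $\gamma$ has order $2$,
then $L_\gamma$ is the whole $(-1)$-eigenlattice of an involution of $\Lambda$. It
is therefore $2$-elementary, which makes $L'$ unimodular. The rank of $L'$ is at
most $1+\sum_{p\mid N/d}r_p$, and $d\ne1$. So the rank is at most $7$ unless
$d=2$. If $d=2$ it is at most $8$, and $L'$ is an odd lattice because $\Z_2\xi$
splits off. By the classification of unimodular lattices of small rank, $L'$ has
an orthonormal basis.
\end{proof}

\section{The family of K3 surfaces}\label{sec:family}
Identify $B\otimes\R$ with $M_2(\R)$. For $\tau\in\C\setminus\R$, the vector
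$\omega(\tau)=\left(\begin{smallmatrix}\tau&-\tau^2\\1&-\tau\end{smallmatrix}\right)\in T_\C$
is the period of a K3 surface. Since $T^\perp\cap\Lambda_0=J$ has no roots, we may
choose a primitive $h\in\Lambda_0^\perp$ of positive norm that is orthogonal to no
root of $T^\perp$.

\begin{prop}\label{family}
There are a dense open subset $U\subset C$, containing no cusps or elliptic points,
and a smooth projective family of K3 surfaces $\varphi:Y\to U$ over $\Q$ with
periods $\omega(\tau)$, such that $R^2\varphi_*\hat\Z(1)$ is the \'etale sheaf
attached to the representation $\rho$ of $K$. There is an involution $\iota$ of
$Y$ over $U$, defined over $\Q$, that acts by $-1$ on $\Lambda_0$ and by $1$ on
$\Lambda_0^\perp$.
\end{prop}

\begin{proof}
For $\nu\ge3$, let $K_\nu\subset K$ be the subgroup on which all $\psi_p$ are
trivial and $\rho\equiv1\bmod\nu$. On $K_\nu$ the action $\rho$ agrees with the
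algebraic representation $G=SO(T)\to SO(h^\perp)$. We get a morphism over $\Q$ from
$\Sh_{K_\nu}(G)$ to the Shimura variety of $SO(h^\perp)$ of level $\nu$. The period
map identifies the fine moduli space of polarized K3 surfaces with level $\nu$
structure with an open subset of this variety, and it is defined over $\Q$
(\cite{rizov}, \cite[Section 5]{mp}).

By our choice of $h$, this open subset meets the image of every component of
$\Sh_{K_\nu}(G)$. So over a dense open subset of $\Sh_{K_\nu}(G)$ we have a family
of polarized K3 surfaces and a trivialization of its cohomology mod $\nu$, both
defined over $\Q$. The fibre at $[\tau,g]$ has lattice
$\Lambda_\Q\cap g\hat\Lambda$ and period $\omega(\tau)$, and the trivialization is
induced by $g$.

For $k\in K$ write $\rho(k)=\epsilon(k)k$, where $k$ acts through $SO(h^\perp)$.
Then $\epsilon(k)$ is an involution of $\Lambda_\Q$ that commutes with $G$ and
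fixes $h$. We have $gk\hat\Lambda=\epsilon(k)g\hat\Lambda$, so by the Torelli
theorem $\epsilon(k)$ comes from an isomorphism between the fibres at $[\tau,g]$
and $[\tau,gk]$. This isomorphism changes the trivialization by the constant matrix
$\rho(k)\bmod\nu$.

An isomorphism of polarized K3 surfaces is determined by its action on cohomology
mod $\nu$. It follows that these isomorphisms are defined over $\Q$ and give an
action of $K/K_\nu$ on the family. We take the quotient over the locus where the
action on the base is free. It does not depend on $\nu$, and letting $\nu$ vary
identifies $R^2\varphi_*\hat\Z(1)$. Finally, $(-1)\oplus1$ preserves $\Lambda$
because $\Lambda_0$ is $2$-elementary, and the same argument produces $\iota$.
\end{proof}

The expression
$$\Omega=F(\tau)\,\omega(\tau)\wedge d\tau$$
is invariant under $\Gamma$, since the character $\chi$ of $F$ cancels the one in
$\rho$. It defines a nowhere vanishing holomorphic $3$-form on $Y$. What remains is
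to extend $Y$ over the missing points of $C$.

\section{Small resolutions}\label{sec:small}
Let $E(V)\in\Z[u,v]$ be the Hodge-Deligne polynomial of $V$, and put $\LL=uv$.
Given a smooth variety $Z$ and a divisor $\sum a_iD_i$ with simple normal crossings
and $a_i\ge0$, Batyrev \cite{bat1}, \cite{bat2} considers
\begin{equation}\label{est}
\sum_{A}E(D_A^\circ)\prod_{i\in A}\frac{\LL-1}{\LL^{a_i+1}-1},
\end{equation}
where $D_A^\circ$ is the set of points lying on exactly the $D_i$ with $i\in A$. If
the divisor is the discrepancy of a resolution $Z\to X$, this is the stringy
$E$-function $E_{st}(X)$. The sum, and also its part above any subvariety of $X$, is
independent of the resolution. By weak factorization \cite{akmw} we may equally use
Moishezon manifolds to compute it. For a projective threefold, $P=E_{st}(X)$
satisfies
\begin{equation}\label{dual}
P(u,v)=\LL^3P(1/u,1/v)
\end{equation}
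by \cite[Theorem 3.7]{bat1}. For A-D-E singularities the next statement can be read
off from calculations of Schepers \cite{schepers}.

\begin{prop}\label{small}
Let $X$ be a complex projective threefold with Gorenstein terminal singularities.
If $E_{st}(X)$ is a polynomial, then $X$ has a small resolution.
\end{prop}

\begin{proof}
By \cite[Section 4]{kawamata} there is a small modification $X'\to X$, not
necessarily projective, whose singularities are analytically $\Q$-factorial. They
are still Gorenstein and terminal, so they are isolated hypersurface singularities
and their links are simply connected. The class group of a rational singularity has
the same rank as $H^2$ of its link \cite{flenner}, so the links are rational
homology spheres. Hence $X'$ satisfies Poincar\'e duality and $E(X')$ satisfies
\eqref{dual}.

Since $E_{st}(X')=E_{st}(X)$, the difference $P=E_{st}(X')-E(X')$ is a polynomial
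satisfying \eqref{dual}. Compute it on a resolution of $X'$ that is an isomorphism
over the smooth locus, and expand \eqref{est} in powers of $\LL^{-1}$. Every $a_i$
is at least $1$, so
$$P=\#\{i:a_i=1\}\cdot\LL+(\text{terms of total degree less than }2).$$
But \eqref{dual} exchanges total degrees $j$ and $6-j$, so $P=0$. Thus every $a_i$
is at least $2$, and the same is then true of every divisor over a singular point.
A singular Gorenstein terminal point always carries a divisor of discrepancy $1$
\cite{mark}. Therefore $X'$ is smooth.
\end{proof}

\section{The singular fibres}\label{sec:fibres}
Choose a smooth projective model $Z\to C$ of $Y$ whose fibres have simple normal
crossings. For a complex point $x$ of $C\setminus U$, let $E_x$ be the part of
\eqref{est} above $x$ for the divisor of $\Omega$. The whole of this section is the
proof of the following statement.

\begin{prop}\label{local}
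The form $\Omega$ is regular above $x$, and $E_x$ is a polynomial in which $\LL^2$
occurs. It has no terms of odd degree, unless $x$ is an odd point of kind $(2,+)$.
\end{prop}

In each case $\Omega$ will be visibly regular on a smooth model of a finite cover,
which implies that it is regular on $Z$.

\subsection{Cusps}
The monodromy has type $1$, so it is unipotent, with a Jordan block of size $3$. A
projective family of K3 surfaces with unipotent monodromy has a Kulikov model without
base change; this is deduced from the work of Friedman and Scattone in \cite{ht}. Its
relative dualizing sheaf is generated by $\omega(\tau)$, which generates the canonical
extension of the Hodge bundle. Also $F\,d\tau$ is a unit times $dq$, where $q$ is the
parameter at the cusp. So $\Omega$ vanishes nowhere on this smooth model, and $E_x$ is
the polynomial of the special fibre. That fibre is a union of rational surfaces
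meeting along rational curves.

\subsection{Local models}
Now let $x$ be the image of a point $\tau_0$ with stabilizer $\langle\gamma\rangle$
of order $e\ge1$. Let $\Delta$ be a small disc around $\tau_0$ with coordinate $z$ as
in Section \ref{sec:curves}. If $e=1$ we put $L_\gamma=0$ and $\mu=0$.

\begin{lemma}\label{model}
The pullback of $Y$ to $\Delta$ is bimeromorphic to a smooth family $\Y\to\Delta$ of
K3 surfaces, with central fibre $S$, on which $\Omega$ has divisor $\mu S$. The
$(-2)$-curves of $S$ with classes in $L_\gamma$ generate its root system, and $\gamma$
acts regularly on the family $\bar\Y\to\Delta$ obtained by contracting them.
\end{lemma}

\begin{proof}
Choose a $\rho(\gamma)$-invariant rational class $\kappa$ near $h$, orthogonal to
$\omega(\tau_0)$ but to no root of $\Lambda\cap\omega(\tau_0)^\perp$ outside
$L_\gamma$. Let $S$ be a marked K3 surface with period $\omega(\tau_0)$ on which
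$\kappa$ is nef, and let $\Y$ be its deformation with periods $\omega(\tau)$. The roots
orthogonal to $h$ and $\omega(\tau_0)$ are finite in number, and none of them stays
algebraic for small $z\ne0$. So $h$ is ample on the nearby fibres, and the Torelli
theorem identifies them with those of $Y$. The divisor of $\Omega$ is that of $F$.

Let $\bar S$ be the contraction of $S$ defined by $\kappa$, and let $W$ be the Weyl
group of $L_\gamma$. For some $w\in W$ the isometry $w\rho(\gamma)$ preserves the ample
cone, so it comes from an automorphism of $S$ and of $\bar S$. The deformation space of
$\bar S$ is that of $S$ divided by $W$ \cite{burns-wahl}, so the map from $\Delta$ to it
is equivariant. This gives the action on $\bar\Y$. For $z\ne0$ the period has trivial
stabilizer in $W$, so the action on the cohomology of these fibres is $\rho(\gamma)$.
\end{proof}

If $e=1$, then $E_x=E(S)$ and we are done. For $e>1$ we use Batyrev's formula for a
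quotient \cite[Theorem 7.5]{bat2}. For cyclic groups it is a local toric calculation
along the fixed loci. We need two cases of it.

First, suppose that a cyclic group acts on a smooth threefold over the disc, faithfully
on the base, and preserves a nowhere vanishing $3$-form. Then $E_x$ is the polynomial of
the quotient of the central fibre, plus those of the quotients of the fixed loci
multiplied by powers of $\LL$. We call this the {\em Gorenstein case}. Terms of odd
degree can come only from the central fibre or from fixed curves of positive genus.

Second, suppose that $\gamma$ acts regularly on $\Y$, inducing $\sigma$ on $S$. Then
\begin{equation}\label{orb}
E_x=\frac{\LL-1}{\LL^{\mu+1}-1}\sum_{j=1}^{e}\sum_{V}E(V/\sigma)\,
\LL^{(\mu+1)(1-j/e)+\sum_i(1-\alpha_i)}.
\end{equation}
Here $V$ runs over the $\sigma$-orbits of components of the fixed locus of $\sigma^j$,
and the eigenvalues of $\sigma^j$ normal to $V$ in $S$ are the
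$\exp(2\pi\sqrt{-1}\,\alpha_i)$ with $0<\alpha_i<1$.

\subsection{Points with $\chi(\gamma)=1$}
By Lemma \ref{eigen} we have $\bar\Y=\Y$. Also $\mu=e-2$, so $\sigma$ multiplies the
$2$-form of $S$ by $\zeta$. We will use a theorem of Nikulin \cite{nikulin-inv}: if a
nonsymplectic involution has invariant lattice of rank $r>10$ and discriminant $\pm2^a$,
then its fixed locus is the disjoint union of a curve of genus $(22-r-a)/2$ and
$(r-a)/2$ rational curves.

For $e=2$ we are in the Gorenstein case, with $r\ge20-n\ge12$. If $x$ is not odd, Lemma
\ref{eigen} gives $a=22-r$, so all fixed curves are rational.

For $e=3$ the action on $\Pic S$, which has rank $20$, is trivial. Such an automorphism
fixes $6$ rational curves and $9$ isolated points \cite{artebani-sarti}.

For $e=4$ the eigenvalues of $\sigma$ on $H^2(S)$ are $\pm i$, then $-1$ on $\beta$, and
$1$ with multiplicity $19$. The involution $\sigma^2$ has $(r,a)=(20,2)$ and fixes $10$
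rational curves. The fixed locus of $\sigma$ has Euler characteristic $20$, so $\sigma$
preserves all ten. If it fixes $l$ of them pointwise, it has $20-2l$ isolated fixed
points. By the holomorphic Lefschetz formula this number is $2l+4$. Thus $\sigma$ fixes
$4$ curves and $12$ points.

For $e=6$, the automorphism $\sigma^2$ is as in the case $e=3$. The transcendental
lattice of $S$ is then $3$-elementary, so it is the positive definite lattice $A_2$. The
$(-1)$-eigenlattice of $\sigma^3$ is $2$-elementary and contains $A_2\oplus J_3(-2)$ with
finite index, so the two summands have opposite discriminant forms at $3$. The same is
true of $A_2$ and $\langle-6\rangle$, and hence our choice in Lemma \ref{J} was
$J_3=\langle3\rangle$. The eigenvalues of $\sigma$ are therefore $\zeta^{\pm1}$, $-1$, and
$1$ with multiplicity $19$. The involution $\sigma^3$ has $(r,a)=(19,1)$ and fixes an
elliptic curve and $9$ rational curves.

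The fixed locus of $\sigma$ has Euler characteristic $21$. So $\sigma$ fixes all $9$
isolated fixed points of $\sigma^2$ and preserves all $6$ of its fixed curves. If $l$ of
these are fixed pointwise, the others carry $12-2l$ fixed points. The holomorphic Lefschetz
formula reads $3=9+(12-2l)/2-3l$, so $l=3$ and there are $15$ isolated fixed points in all.
They lie on the remaining seven curves fixed by $\sigma^3$, with at most two on each
rational curve and at most three on the elliptic one. Equality must hold throughout. Hence
$\sigma$ preserves all ten curves fixed by $\sigma^3$, and each has rational quotient.

We can now evaluate \eqref{orb}. For $j<e$, a curve fixed by $\sigma^j$ contributes
$\LL^{e-j}(1+\LL)$ to the sum. An isolated point contributes $\LL^{e-j}$ if $j<e/2$ and
$\LL^{e-j+1}$ if $j>e/2$. For $e=3,4,6$ the sums are respectively
\begin{align*}
1+26\LL+31\LL^2+6\LL^3&=\tfrac{\LL^2-1}{\LL-1}\,(1+25\LL+6\LL^2),\\
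1+23\LL+27\LL^2+26\LL^3+4\LL^4&=\tfrac{\LL^3-1}{\LL-1}\,(1+22\LL+4\LL^2),\\
1+22\LL+25(\LL^2+\LL^3+\LL^4)+24\LL^5+3\LL^6&=\tfrac{\LL^5-1}{\LL-1}\,(1+21\LL+3\LL^2).
\end{align*}
In each case the denominator in \eqref{orb} cancels, and $E_x$ is the last factor.

\subsection{Points with $\chi(\gamma)=-1$}
By Lemma \ref{eigen}, the singularities of $\bar S$ are nodes. Let $\delta$ be the root
belonging to one of them. The derivative of $\omega(\tau)$ at $\tau_0$ is a nonzero
multiple of $\xi$ modulo $\omega(\tau_0)$, and $(\delta,\xi)\ne0$. So
$(\delta,\omega(\tau))$ has a simple zero at $\tau_0$, and $\bar\Y$ has local equation
\begin{equation}\label{node}
x_1x_2+x_3^2=z^2.
\end{equation}

For $e=2$ the roots span $L_\gamma$, so $\rho(\gamma)\in W$ and $\gamma$ acts trivially on
$\bar S$. Thus $\bar\Y/\gamma$ is a deformation of $\bar S$ with parameter $t=z^2$, and
\eqref{node} shows that its total space is smooth. Since $\mu=1$ and $dt=2z\,dz$, the form
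$\Omega$ vanishes nowhere on it, and $E_x=E(\bar S)$.

For $e=6$ the same argument applies to $\gamma^3$. The quotient of $\bar\Y/\gamma^3$ by the
remaining group of order $3$ falls under the Gorenstein case. As $\gamma^2$ acts trivially on
$\Pic S$, its fixed curves are rational.

For $e=4$ we have $\mu=0$. The element $\gamma^2$ acts trivially on $\Pic S$, so its fixed
curves are rational, and $\gamma$ fixes every node. Blow up the fixed scheme of $\gamma^2$ in
$\bar\Y$ and divide by $\gamma^2$. Away from the nodes this gives a smooth threefold on which
$\Omega$ vanishes nowhere.

At a node we may take the action on the coordinates of \eqref{node} to be diagonal. The
equation is multiplied by $-1$ and $\Omega$ is invariant, so the action is
$$(x_1,x_2,x_3,z)\mapsto(bx_1,-b^{-1}x_2,-ix_3,iz),\qquad b\in\{1,i,-i\}.$$
If $b=\pm i$, then $\gamma^2=-1$ and we are blowing up the node. The exceptional quadric is
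fixed pointwise, and $\Omega$ vanishes simply along it. So the quotient is smooth and $\Omega$
has no zero there. If $b=1$, we are blowing up the ideal $(x_3,z)$. Writing
$(x_3,z)=(sy_0,sy_1)$ and $s'=s^2$, we find that the quotient is
$x_1x_2=s'(y_1^2-y_0^2)$. It has two nodes, at $(y_0:y_1)=(\pm1:1)$, and $\gamma$ exchanges
them. We take a small resolution of one and transport it to the other.

We now have an involution of a smooth threefold, in the Gorenstein case. The central fibre is
made up of rational surfaces meeting in rational curves. A fixed curve of the involution either
comes from a curve of $\bar S$ fixed by $\gamma$, or lies in an exceptional quadric, or comes
from a fixed curve of an exceptional $\P^1$-bundle over $\P^1$. The involution fixes no surface,
because it preserves $\Omega$, so in every case the curve is rational. This finishes the proof
of Proposition \ref{local}. \qed

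\section{Proving modularity}\label{sec:modularity}
We are ready to prove Theorem \ref{construct}. Let $X\to C$ be a relative minimal model over
$\Q$ of a smooth projective model of $Y$. It is projective and terminal, and it contains $Y$.

By Proposition \ref{local}, the divisor of $\Omega$ on $X_\C$ is effective and vertical. Being
nef over $C$, it is a nonnegative rational combination of whole fibres. If the fibre over $x$
occurred, then $\Omega$ would vanish along every divisor of $Z$ above $x$, and by \eqref{est}
the term $\LL^2$ could not appear in $E_x$. So the canonical divisor of $X$ is trivial, and
$$E_{st}(X)=E(Y)+\sum_{x\notin U}E_x$$
is a polynomial. Proposition \ref{small} gives a small resolution $\hat X$. It is fibred by K3
surfaces over a rational curve, so $h^{1,0}=0$, and $h^{2,0}=0$ by Serre duality. Thus $X$ is a
Calabi-Yau threefold over $\Q$.

Let $j:U\to C$ be the inclusion. By the decomposition theorem, the Galois representation
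$H=H^1(C_{\bar\Q},j_*R^2\varphi_*\Q_\ell)$ is a subquotient of $H^3(X)$. By Proposition
\ref{family} it splits according to the three parts of $\rho$. The part coming from
$\Lambda_0^\perp$ vanishes. The part coming from $J_p$ is a sum of copies of $H^1(C_p)(-1)$,
where $C_p\to C$ is the cover defined by $\chi\psi_p$. The part coming from $T$ is the parabolic
cohomology of the automorphic sheaf $\chi\Ad$, twisted to have weight $3$. By the
Eichler-Shimura theory for modular and Shimura curves (\cite{deligne}, \cite{ohta}), this is the
two-dimensional representation attached to $f$, with Hodge types $(3,0)$ and $(0,3)$. Hence $X$
realizes $f$.

The Leray spectral sequence shows that the part of $E(Y)$ of total degree $3$ is minus the Hodge
polynomial of $H$. Under hypothesis (a) it is $-u^3-v^3$. Under hypothesis (b) the $E_x$
contribute nothing in this degree. Since $E(\hat X)=E_{st}(X)$, the two hypotheses give
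$h^{2,1}(\hat X)=0$.

Finally, twisting $Y$ by $\iota$ over a quadratic field leaves the complex family unchanged and
twists the part of $H$ coming from $T$ by the character of that field. The same argument applied
to the twisted family realizes the corresponding twist of $f$. \qed

\begin{remark}
Take $N=13$, $\Gamma=\Gamma^*$ and $\chi=\psi_{13}$. The reducible fibres lie over the cusp, a
point of order $3$ and a point of kind $(2,+)$. They have $15$, $6$ and $11$ components, so
$h^{1,1}=20+14+5+10=49$. This agrees with the value that Logan \cite{logan} obtains by resolving
his threefold of level $13$ explicitly.
\end{remark}

\section{The isolated forms}\label{sec:forms}
In this section we deduce the first two parts of Theorem \ref{main}. Let $C^*$ be the curve of
$\Gamma^*$, let $g$ be its genus, and let $k$ be the number of primes dividing $N$. Counting a cusp
as a point with $e=\infty$, we have the area formula
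\begin{equation}\label{area}
2g-2+\sum(1-1/e)=\mathcal A:=\frac1{6\cdot2^k}\prod_{p\mid D}(p-1)\prod_{p\mid M}(p+1).
\end{equation}

The elliptic points are given by Eichler's count of optimal embeddings (see \cite{ogg}). They come
from $\Z[i]$ and from the quadratic orders of discriminant $-d$ or $-4d$ with $1<d\mid N$. Let us
count a prime dividing the conductor of such an order $R$ as split. Then $R$ occurs if and only if
no prime dividing $D$ is split and no prime dividing $M$ is inert. When it occurs:
\begin{itemize}
\item $\Z[i]$ gives one point, of order $4$ if $N$ is even, and otherwise of order $2$ and type $1$;
\item $\Z[\zeta_3]$ gives one point, of order $6$ if $3\mid N$ and otherwise of order $3$;
\item any other $R$ gives $h(R)/2^{t-1}$ points of order $2$ and type $d$, where $t$ is the number of
primes dividing $N$ that ramify in $R\otimes\Q$.
\end{itemize}

The results are in Tables \ref{tab1} and \ref{tab2}. Each elliptic point is recorded by its type. A
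subscript gives its order when that is not $2$, a bar marks an odd point, an exponent is a
multiplicity, and $\infty$ is a cusp. In every row \eqref{area} gives $g=0$.

\begin{table}[htp]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|l|l||c|l|l|}\hline
D,M&\text{Points}&m&D,M&\text{Points}&m\\\hline
1,5&\infty,1,5^2&\bb1&35,1&\od7,7,\od{35},35^3&\bb5_7\\
1,7&\infty,1_3,\od7,7&\bb1_7&38,1&2_4,\od{19},38^3&\bb2_{19}\\
1,13&\infty,1,1_3,13^2&\bb{13}&39,1&13^2,\od{39}^2,39^2&\bb3\\
1,17&\infty,1,17^4&\bb{17}&46,1&1_3,2_4,2,46^2&\bb2,\bb{23}\\
1,19&\infty,1_3,\od{19},19^3&\bb{19}&51,1&3_6,3,\od{51},51^3&\bb3,\bb{17}\\
1,23&\infty,\od{23}^3,23^3&\bb{23}&55,1&1_3,5^2,\od{55}^2,55^2&\bb5\\
6,1&2_4,3_6,6&\bb6&57,1&1,\od{19},19^3,57^2&19\\
10,1&1_3,2,5,10&\bb1&58,1&1_3,2,29^3,58&29,58\\
14,1&2_4,2,14^2&1,14&62,1&2_4,2,62^4&\bb2,\bb{31}\\
15,1&3_6,3,\od{15},15&1,15&74,1&2,37,74^5&\bb2,\bb{37}\\
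21,1&1,\od7,7,21^2&\bb3_7,21&82,1&1_3,41^4,82^2&41\\
22,1&1_3,2_4,\od{11},22&\bb1_{11},\bb2_{11},\bb{22}&86,1&2_4,\od{43},86^5&\bb{43}\\
26,1&2,13,26^3&26&&&\\
33,1&1,3_6,3,33^2&\bb3,\bb{11}&&&\\
34,1&1_3,17^2,34^2&\bb2,34&&&\\\hline
\end{array}$
\smallskip
\caption{Isolated newforms of level $DM$ with one or two prime factors. The form is determined by $m$
through \eqref{signs}. Boldface indicates a rigid realization.}\label{tab1}
\end{table}

\begin{table}[htp]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|l|l|}\hline
D,M&\text{Points}&m\\\hline
6,5&2_4,6,10,30&1,10\\
6,7&3_6,6,21,42&1,21\\
6,11&6,22,33,66^2&22,33\\
6,13&2_4,3_6,13,78&\bb1,\bb2,\bb3,26,39\\
6,17&2_4,34^2,\od{51},102&2,3,51\\
6,19&3_6,\od{19},57,114^2&\bb2_{19},\bb3_{19},38\\
6,23&46^2,69^2,138^2&2,3\\
6,29&2_4,6,58,174^3&\bb2,\bb3,\bb{29}\\
6,31&3_6,6,93,186^3&\bb2,\bb3,\bb{31}\\
6,37&2_4,3_6,37,222^3&\bb{37}\\
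6,41&2_4,82^2,\od{123},246^3&\bb{41}\\
6,43&3_6,\od{43},129^3,258^2&43\\
6,47&94^4,141^2,282^2&47\\
10,7&1_3,5,10,\od{35},70&\bb2_5,10,\bb{14},35,\bb{70}_5\\
10,11&2,10,22,110^3&\bb5,\bb{110}\\
10,13&1_3,10,13,65^2,130&\bb5,26\\
10,17&2,17^2,85,170^3&170\\
10,19&1_3,2,10,38^3,190&2\\
10,23&5,10,\od{115},230^5&\bb5\\
14,5&2_4,14^2,\od{35},70&35\\
14,13&2_4,14^2,\od{91},182^3&\bb7\\\hline
210,1&30,42,70,105,210&6,10,14,15,21,30,35,42,70,105\\
330,1&3_6,22,33,165,330&2,3,\bb5,6,10,22,30,55,\bb{110},\bb{165}\\
390,1&13,78,130,\od{195},390^2&\bb2_{13},\bb3,\bb5,78,130,195,390\\
462,1&2_4,22,42,154^2,462&2,\bb7,11,33\\
510,1&3_6,10,85,102,510^2&\bb2,5,\bb{17},\bb{102}\\
546,1&21,78,\od{91},273,546^3&3,7,\bb{13},\bb{78}\\
570,1&30,57,190,285^2,570^2&3,\bb5,19\\
690,1&3_6,\od{115},138^2,345,690^2&\bb{23}\\
714,1&\od{51},102,238^2,357,714^3&\bb{17}\\\hline
\end{array}$
\smallskip
\caption{Isolated newforms of level $DM$ with three or four prime factors.}\label{tab2}
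\end{table}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $f$ be isolated. Enlarging $D$, we may assume that $M$ is $1$ or a prime. Then $f$ spans some
$S_4(\Gamma^*,\chi)$, and we check the other hypotheses of Theorem \ref{construct} for
$\Gamma=\Gamma^*$. By \eqref{degree} and Riemann-Roch, either $g=0$ and $\sum c=4$, or $g=1$ and
$\sum c\le1$. Since $1-1/e\le c$ at every point, we have $\mathcal A\le2$ in the first case and
$\mathcal A\le1$ in the second.

If $\mathcal A\le1$, then either $N\le11$ is prime, in which case $g=0$ classically, or the curve is in
the tables, or it is one of the following six, shown with their elliptic points:
$$\begin{array}{lll}
(10,3):\ 2,3_6,5,30;&(14,3):\ 2,14^2,21,42;&(15,2):\ 3,10,\od{15},15,30;\\[2pt]
(21,2):\ 2_4,\od7,7,21,42;&(22,3):\ 3_6,\od{11},33,66^2;&(26,3):\ 2,6,26^3,78.
\end{array}$$
These also have genus $0$ by \eqref{area}, so the second case does not occur.

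The bound $\mathcal A\le2$ forces $k\le4$. If $k=4$, then $N$ is one of the nine levels at the end of
Table \ref{tab2}, each of which is even and has at most one prime factor congruent to $7$ mod $8$. If
$k=3$, the primes cannot all be congruent to $7$ mod $8$. So $\sum r_p\le8$ in every case, and Theorem
\ref{construct} applies.

For each $m$ in the tables we have $\sum c=4$, so $S_4(\Gamma^*,\chi_m)$ is one-dimensional. Oldforms can
occur only in the rows with $D\in\{6,10,14\}$ and $M>1$. All four newforms of these three levels appear in
Table \ref{tab1}, and the one with parameter $m_0$ contributes to $m=m_0$ and $m=m_0M$. We have not listed
these values, so every entry is an isolated newform. The entries are distinct by \eqref{signs}, including the
six of level $70$, and there are $39+87=126$ of them. Distinct newforms of squarefree level are never twists
of each other.
\end{proof}

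\begin{proof}[Proof of Theorem \ref{main}(2)]
For a character $\eta=\chi_{m'}$, let $b(\eta)$ be the number of elliptic points of $C^*$ at which $\eta$ takes
the value $-1$. If $\eta\ne1$, its double cover has genus $b(\eta)/2-1$. One reads off from the tables that
every boldface $m$ satisfies $b(\chi_m\psi_p)\le2$ for all $p\mid N$. This is hypothesis (a) for $\Gamma^*$.
If $m$ has no subscript, then $\chi_m=-1$ at every odd point, which is hypothesis (b).

If $m$ has a subscript $q$, the tables show that $S_4(\Gamma^*,\psi_q)=0$, that $b(\psi_p\psi_q)\le2$ for all
$p\mid N$, and that $q$ divides the type of every odd point. We take $K=\ker\chi_m\psi_q$. Then $C$ has genus
$0$ and
$$S_4(\Gamma,\chi_m)=S_4(\Gamma^*,\chi_m)\oplus S_4(\Gamma^*,\psi_q)$$
is one-dimensional. The Jacobian of the cover of $C$ defined by $\chi_m\psi_p$ is built from those of the covers
of $C^*$ defined by $\chi_m\psi_q$, $\chi_m\psi_p$ and $\psi_p\psi_q$, so (a) holds. An odd point of $C^*$ with
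$\chi_m=1$ is a branch point of $C\to C^*$, so no elliptic point of $C$ lies above it, and (b) holds.

There are $28+36=64$ boldface entries, and their levels are those in the statement.
\end{proof}

\begin{example}
For $N=714=2\cdot3\cdot7\cdot17$ there are eight elliptic points, all of order $2$ and of type divisible by $17$.
For $\chi=\psi_{17}$ they are all of kind $(2,-)$, so $\sum c=4$ and (b) holds. Each of $2,3,7$ divides all but two
of the types, so (a) holds. The unique newform of level $714$ with $(a_2,a_3,a_7,a_{17})=(2,3,7,-17)$ is therefore
realized by a rigid Calabi-Yau threefold.
\end{example}

\section{The modular form $390/5$}\label{sec:390}
Finally we prove Theorem \ref{main}(3). Logan's threefold $X$ is a resolution of the double cover of $\P^3$ defined
by $t^2=x_0x_1x_2x_3Q$, where
\begin{multline*}
Q=(x_0+x_1+x_3)(x_0+x_2+x_3)(x_1+x_2+x_3)(6x_0+6x_1+6x_2+x_3)\\
-512x_0x_1x_2x_3.
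\end{multline*}
In the proof of \cite[Proposition 7.3]{logan} he shows that it is rigid, and that the trace of Frobenius on $H^3(X)$
equals the eigenvalue $a_p$ of $390/5$ for $17\le p\le400$, $p\ne23$. He also checks that these primes suffice for
Livn\'e's criterion. The table of cubic fields is needed only for the remaining hypothesis of that criterion, namely
that both $2$-adic representations have even trace. So it is enough to prove the next two propositions.

\begin{prop}\label{even-x}
The $2$-adic representation $H^3(X)$ has even trace.
\end{prop}

\begin{proof}
By Chebotarev's theorem it suffices to show that the parity of the trace of Frobenius is constant for large $p$, since
the identity has trace $2$. By the Lefschetz formula this is the parity of the number of points of $X$. The formula in
\cite{logan} for the number of points added by the resolution has constant parity, so we may count on the double cover
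instead. Equivalently, we may count on its branch locus, and hence on the fixed locus of $x_0\leftrightarrow x_1$ in the
branch locus.

This fixed locus consists of $(1:-1:0:0)$ and the plane curve $xzw\,Q(x,x,z,w)=0$. The three lines have $3p$ points. In
the chart $x=1$ they meet the quartic in five points, all rational. Putting $s=1+z+w$, we have
$$Q(1,1,z,w)=(512-5s^2)w^2+(6s^3-4s^2-512s+512)w+12s^2(s+1),$$
whose discriminant with respect to $w$ is
$$4(s^2+8s-32)^2(9s^2-96s+64).$$
For large $p$, the number of solutions $w\in\F_p$ is odd exactly when $s$ is a root of $512-5s^2$, of $s^2+8s-32$ or of
$9s^2-96s+64$. Each of these has zero or two roots, so the affine quartic has an even number of points.
\end{proof}

\begin{prop}
The $2$-adic representation attached to $390/5$ has even trace.
\end{prop}

\begin{proof}
Otherwise its reduction mod $2$ cuts out a cubic field unramified outside $390$. Inertia at $3$, $5$ and $13$ acts
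unipotently, so no odd prime is totally ramified. The field is therefore not cyclic. Its discriminant is $d$ or $4d$ for a
fundamental discriminant $d\mid1560$, where $4d$ is possible only if $d\equiv5\bmod8$. By class field theory, the quadratic
order of the same discriminant has class number divisible by $3$.

The real orders in question all have class number $1$, $2$ or $4$. The imaginary ones have class number a power of $2$, with
two exceptions: discriminant $-104$, with class group $\Z/6$, and discriminant $-780$, with class group $\Z/6\times\Z/2$. The
forms of order at most $2$ in these groups are
$$x^2+26y^2,\ 2x^2+13y^2;\qquad x^2+195y^2,\ 3x^2+65y^2,\ 5x^2+39y^2,\ 13x^2+15y^2.$$
The prime $17$ splits in both orders and is represented by none of these forms. So its Frobenius has order $3$ in the Galois
closure of the cubic field, and $a_{17}$ is odd. But $a_{17}$ is the trace of Frobenius on $H^3(X)$, which is even by
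Proposition \ref{even-x}.
\end{proof}

\end{document}
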